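\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thms}{Theorem}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Austere orbits of Hermann actions and their lifts]{A short proof that austere orbits of Hermann actions lift to austere orbits of path group actions}
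\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orbit of a Hermann action on a compact symmetric space $G/K$ lifts to an orbit of a path group in a Hilbert space. Morimoto proved that the lift of an austere orbit is austere if the root system is reduced, if the two involutions commute, or if $G$ is simple. He proved the converse if the root system is reduced or the involutions coincide. We give a short proof of these results which uses neither the theory of curvature-adapted submanifolds nor the classification of pairs of involutions. The proof of the first implication needs none of the hypotheses, so it also settles the case that he left open.
\end{abstract}

\maketitle

%%%%%%%
\section{Introduction}

Let $M=G/K$ be a symmetric space of compact type and $\fg$ the Lie algebra of $G$. The parallel transport map of Terng and Thorbergsson \cite{TT95} is a Riemannian submersion $\Phi_K$ from the Hilbert space $V_\fg=L^2([0,1],\fg)$ onto $M$. It lifts a closed submanifold of $M$ to a \emph{proper Fredholm} (PF) submanifold of $V_\fg$, whose shape operators are compact and self-adjoint \cite{Ter89}. One would like to know which curvature conditions survive this lifting. Here we consider the \emph{austere} condition of Harvey and Lawson \cite{HL82}: every shape operator has the same multiplicity at $\kappa$ as at $-\kappa$, for all $\kappa\in\R$.

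Let $H$ be a second symmetric subgroup of $G$. Its action on $M$ is called a \emph{Hermann action}, and its orbits lift to the orbits of the group $P(G,H\times K)$ of paths from $H$ to $K$, acting on $V_\fg$ by gauge transformations. For $w\in\fg$, with $\hat w$ the corresponding constant path, we compare the conditions
\begin{enumerate}
\item[(A)] $H\cdot(\exp w)K$ is austere in $M$,
\item[(B)] $P(G,H\times K)*\hat w$ is austere in $V_\fg$.
\end{enumerate}
Let $\sigma$ and $\tau$ be the involutions belonging to $K$ and $H$, and $\fm$ and $\fp$ their $(-1)$-eigenspaces in $\fg$. Fix a maximal abelian subspace $\ft$ of $\fm\cap\fp$. Let $\Delta$ be the set of roots of $\ft$ in $\fg^\C$ and $\fg(\alpha)$ the root space of $\alpha$. After treating submanifolds of spheres in \cite{Mor20}, Morimoto proved the following \cite[Theorems I and II]{Mor21}.

\begin{thms}[Morimoto]
If $\Delta$ is reduced, or if $\sigma=\tau$, then \textup{(A)} and \textup{(B)} are equivalent. If $\sigma$ and $\tau$ commute, or if $G$ is simple, then \textup{(A)} implies \textup{(B)}.
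\end{thms}

His proof refines a formula for the principal curvatures of lifts of curvature-adapted submanifolds \cite{Koi02, Mor20} and combines it with the geometry of Hermann orbits \cite{GT07, Ohno21}. The four hypotheses are then handled one after another. For simple $G$ he uses Matsuki's classification \cite{Mat02} to reduce to commuting involutions and to the cases where $\sigma\tau$ has order $3$ or $4$. He also shows that (B) does not imply (A) in general, and he leaves open whether (A) always implies (B).

The purpose of this paper is to prove his theorem by one short argument. We obtain it in the following stronger form.

\begin{thmI}
For every Hermann action, \textup{(A)} implies \textup{(B)}.
\end{thmI}

\begin{thmII}
Suppose that, whenever $\alpha$ and $2\alpha$ both belong to $\Delta$, the automorphism $\sigma\tau$ has no pair of eigenvalues $\epsilon,-\epsilon$ on $\fg(\alpha)$. Then \textup{(A)} and \textup{(B)} are equivalent. The hypothesis holds if $\Delta$ is reduced, and also if $\sigma\tau$ has odd order, in particular if $\sigma=\tau$.
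\end{thmII}

There are two simplifications. First, both submanifolds are orbits, so their shape operators can be read off from Killing fields. In $V_\fg$, suitably chosen exponentials are then already eigenvectors. Second, the only obstacle to Theorem I is that principal curvatures coming from $\alpha$ might be balanced by ones coming from $2\alpha$. A reflection symmetry of the multiplicities forces the relevant angles into an arithmetic progression, and the inequality $2\cot 2s<\cot s$ for $0<s\le\pi/4$ then excludes such balancing. This replaces the case distinctions and the classification.

Several ingredients come from earlier work, although we prove them again. The curvature formulas of Theorem \ref{thm:curv} are due to Ohno \cite{Ohno21} in $M$ and to Morimoto \cite[Theorem 6.1]{Mor21} in $V_\fg$. Computing such curvatures by Fourier series goes back to Terng \cite{Ter89} and Pinkall--Thorbergsson \cite{PT90}. The reflections are those of the affine Weyl group of the action \cite{Mat97, Ohno21}, and the invariance of multiplicities under them is familiar from isoparametric geometry \cite{Ter89}. The inequality $\dim\fg(\alpha)>\dim\fg(2\alpha)$ is \cite[Lemma 8.1]{Mor21}, which extends a lemma of Ikawa \cite{Ika11}. The counting in Step 1 of the proof of Theorem \ref{thm:austere} also appears in \cite[Section 8]{Mor21}. What is new is Steps 2 and 3 of that proof, and the argument for Theorem II.

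Section \ref{sec:prelim} fixes notation and moves both orbits to the origin. Section \ref{sec:roots} treats the multiplicities and Section \ref{sec:curv} the principal curvatures. Theorems I and II are proved in Sections \ref{sec:austere} and \ref{sec:converse}.

%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a connected compact semisimple Lie group with involutive automorphisms $\sigma$ and $\tau$. The subgroups $K$ and $H$ satisfy $G^\sigma_0\subset K\subset G^\sigma$ and $G^\tau_0\subset H\subset G^\tau$, and $\fg=\fk+\fm=\fh+\fp$ are the corresponding eigenspace decompositions. The metrics of $M$ and $V_\fg$ come from an inner product on $\fg$ invariant under $\Ad(G)$, $\sigma$ and $\tau$, for instance a negative multiple of the Killing form. We extend it bilinearly to $\fg^\C$. Orthogonality in complex spaces refers to the associated Hermitian product.

The group $P(G,H\times K)$ consists of the Sobolev $H^1$-paths $g:[0,1]\to G$ with $g(0)\in H$ and $g(1)\in K$. It acts isometrically on $V_\fg$ by $g*u=\Ad(g)u-g'g^{-1}$. We quote two foundational facts.
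\begin{enumerate}
\item[(F1)] $G=H(\exp\ft)K$ (\cite{Her62}, \cite{HPTT95}).
\item[(F2)] The action of $P(G,H\times K)$ is proper and Fredholm, its orbits are PF submanifolds, and $P(G,H\times K)*\hat w=\Phi_K^{-1}(H\cdot(\exp w)K)$ (\cite{Ter95}).
\end{enumerate}
By (F2), both (A) and (B) depend only on the orbit $H\cdot(\exp w)K$. By (F1) we may therefore assume from now on that $w\in\ft$.

Put $a=\exp w$ and $H_w=a^{-1}Ha$. This is a symmetric subgroup with involution $\tau_w=\Ad(a)^{-1}\tau\Ad(a)$ and eigenspace decomposition $\fg=\fh_w+\fp_w$. Set
\[
N=H_w\cdot eK,\qquad \tilde N=P(G,H_w\times K)*\hat0 .
\]
Translation by $a$ maps $N$ onto the orbit in (A). The gauge transformation by $g(t)=\exp((1-t)w)$ sends $\hat 0$ to $\hat w$ and maps $\tilde N$ onto the orbit in (B). Hence (A) says that $N$ is austere, and (B) says that $\tilde N$ is austere. Since $\Ad(a)$ fixes the centralizer of $\ft$ pointwise, $\ft$ is maximal abelian in $\fm\cap\fp_w$ as well.

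An element $X\in\fh_w$ induces a Killing field $X^*$ on $M$, whose value at $eK$ is the component $X_\fm$. The Lie algebra of $P(G,H_w\times K)$ consists of the $H^1$-paths $X$ in $\fg$ with $X(0)\in\fh_w$ and $X(1)\in\fk$. We call these paths \emph{admissible}. An admissible path induces the Killing field $X^*(u)=[X,u]-X'$ on $V_\fg$. Thus
\[
T_{eK}N=\{X_\fm\mid X\in\fh_w\},\qquad T_{\hat0}\tilde N=\{X'\mid X\text{ admissible}\}.
\]
The normal space of $N$ at $eK$ is $\fm\cap\fp_w$. A path orthogonal to all the $X'$ must be constant, and its value must be orthogonal to $\fh_w+\fk$. So the normal space of $\tilde N$ at $\hat 0$ consists of the $\hat\xi$ with $\xi\in\fm\cap\fp_w$. We write $A_\xi$ and $\tilde A_\xi$ for the shape operators of $N$ and $\tilde N$ at these points in the directions $\xi$ and $\hat\xi$.

\begin{lem}\label{lem:section}
To decide whether $N$ or $\tilde N$ is austere, it suffices to examine $A_\xi$ or $\tilde A_\xi$, respectively, for $\xi\in\ft$.
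\end{lem}

\begin{proof}
By homogeneity only the base points matter. The compact group $K\cap H_w$ acts on $M$, and on $V_\fg$ through constant paths. It preserves $N$, $\tilde N$ and the base points, and acts on both normal spaces by $\Ad$. So it suffices to recall why each of its orbits in $\fm\cap\fp_w$ meets $\ft$. Choose $\eta\in\ft$ with the same centralizer in $\fg$ as $\ft$, and let $v$ maximize $\langle\,\cdot\,,\eta\rangle$ on the orbit. Then $[v,\eta]$ is orthogonal to $\fk\cap\fh_w$ and also lies in it. Hence $[v,\eta]=0$, and $v\in\ft$ by maximality of $\ft$.
\end{proof}

%%%%%%%
\section{Root spaces and their multiplicities}\label{sec:roots}

For $\alpha\in\ft$ let
\[
\fg(\alpha)=\{z\in\fg^\C\mid[\eta,z]=i\langle\alpha,\eta\rangle z\ \text{ for all }\eta\in\ft\},
\]
so that $\Delta=\{\alpha\ne0\mid\fg(\alpha)\neq0\}$. Choose a positive system $\Delta^+$. The orthogonal automorphism
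\begin{equation}\label{eq:theta}
\theta=\sigma\tau_w=\sigma\tau\Ad(a)^2
\end{equation}
fixes $\ft$ pointwise, so it preserves each $\fg(\alpha)$. There it equals $e^{2i\langle\alpha,w\rangle}\sigma\tau$. For $s\in\R$ put
\[
\fg(\alpha,s)=\{z\in\fg(\alpha)\mid\theta z=e^{2is}z\},\qquad m(\alpha,s)=\dim_\C\fg(\alpha,s).
\]
These depend only on $s$ modulo $\pi$, and $\fg(\alpha)$ is the orthogonal sum of the $\fg(\alpha,s)$ with $0\le s<\pi$. We have $[\fg(\alpha,s),\fg(\beta,r)]\subset\fg(\alpha+\beta,s+r)$. Each of $\sigma$, $\tau_w$ and complex conjugation maps $\fg(\alpha,s)$ onto $\fg(-\alpha,-s)$. Moreover
\begin{equation}\label{eq:tau}
\tau_wz=e^{2is}\sigma z\qquad\text{for }z\in\fg(\alpha,s).
\end{equation}

\begin{lem}\label{lem:sl2}
Let $\beta\in\Delta$ and let $r\in\R$ satisfy $m(\beta,r)>0$.
\begin{enumerate}
\item If $c>0$ and $c\beta\in\Delta$, then $c\in\{\frac12,1,2\}$.
\item $m(c\beta,cs)=m(c\beta,c(2r-s))$ for all $c>0$ and $s\in\R$.
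\item $\dim\fg(\beta)>\dim\fg(2\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The antilinear involution $z\mapsto\sigma\bar z$ of $\fg(\beta,r)$ has a fixed vector $z\ne0$. The bracket $[z,\bar z]$ lies in $\fg(0,0)$ and is negated by $\sigma$, hence also by $\tau_w$. By maximality of $\ft$ it lies in $\ft^\C$, and pairing with $\ft$ gives $[z,\bar z]=i\langle z,\bar z\rangle\beta$. So $z$, a multiple of $\bar z$, and $h=-2i\beta/|\beta|^2$ form an $\mathfrak{sl}_2$-triple. It acts on $\bigoplus_{c\in\R}\fg(c\beta)$, and the $h$-weight space of weight $2c$ is $\fg(c\beta)$.

In a finite-dimensional $\mathfrak{sl}_2$-module all weights are integers. For an integer $k\ge0$, the $k$-th power of the lowering operator is injective on the weight space of weight $k$, and the raising operator maps that space onto the one of weight $k+2$.

Integrality gives $2c\in\Z$ in (i). Exchanging the two roots gives $2/c\in\Z$, which proves (i). In (ii) we may assume $c\beta\in\Delta$. Then $(\ad\bar z)^{2c}$ embeds $\fg(c\beta,cs)$ into $\fg(-c\beta,cs-2cr)$, which is the conjugate of $\fg(c\beta,c(2r-s))$. This gives one inequality, and replacing $s$ by $2r-s$ gives the other. Finally, $\ad z:\fg(\beta)\to\fg(2\beta)$ is surjective and kills $z$, which proves (iii).
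\end{proof}

%%%%%%%
\section{Principal curvatures of the two orbits}\label{sec:curv}

\begin{thm}\label{thm:curv}
The operators $A_\xi$, $\xi\in\ft$, are simultaneously diagonalizable, and so are the operators $\tilde A_\xi$, $\xi\in\ft$. Apart from a common kernel, the eigenvalues are as follows, each pair $(\alpha,s)$ contributing multiplicity $m(\alpha,s)$:
\begin{enumerate}
\item for $A_\xi$, the numbers $-\langle\alpha,\xi\rangle\cot s$ with $\alpha\in\Delta^+$ and $0<s<\pi$;
\item for $\tilde A_\xi$, the numbers $-\langle\alpha,\xi\rangle/s$ with $\alpha\in\Delta^+$ and $s\in\R\setminus\{0\}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $X^*$ and $Y^*$ are Killing fields tangent to an orbit and $\xi$ is a normal vector, then $\langle\nabla_{Y^*}X^*,\xi\rangle=-\langle\nabla_\xi X^*,Y^*\rangle$. So the shape operator sends $X^*$ to the tangential part $-(\nabla_\xi X^*)^\top$. We have $\nabla_\xi X^*=[X_\fk,\xi]$ at $eK\in M$, and $\nabla_{\hat\xi}X^*=[X,\xi]$ in $V_\fg$. Therefore
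\begin{equation}\label{eq:shape}
A_\xi(X_\fm)=[\xi,X_\fk]^\top,\qquad\tilde A_\xi(X')=-[\xi,X]^\top .
\end{equation}
We complexify all spaces and operators.

(i) The space $\fh_w^\C$ is spanned by its intersection with $\fg(0)$ and by the vectors $X=z+\tau_wz$, where $z\in\fg(\alpha,s)$, $\alpha\in\Delta^+$ and $0\le s<\pi$. By \eqref{eq:shape}, the intersection contributes only to the common kernel. For the other vectors, \eqref{eq:tau} gives
\[
X_\fk=\tfrac12(1+e^{2is})(z+\sigma z),\qquad X_\fm=\tfrac12(1-e^{2is})(z-\sigma z).
\]
Thus $X_\fm=0$ if $s=0$. If $s\neq0$, then $[\xi,z+\sigma z]=i\langle\alpha,\xi\rangle(z-\sigma z)$ yields $[\xi,X_\fk]=-\langle\alpha,\xi\rangle(\cot s)X_\fm$. Since $z\mapsto z-\sigma z$ is injective on $\fn:=\bigoplus_{\alpha\in\Delta^+}\fg(\alpha)$, the multiplicities are as stated.

(ii) For $\alpha\in\Delta^+$, $s\in\R$ and $z\in\fg(\alpha,s)$ put
\[
X(t)=e^{ist}z+e^{-ist}\tau_wz,\qquad u(t)=e^{ist}z-e^{-ist}\tau_wz,
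\]
and let $E(\alpha,s)$ be the space of these $u$. It has dimension $m(\alpha,s)$. The path $X$ is admissible, because $X(0)=z+\tau_wz$ and $X(1)=e^{is}(z+\sigma z)$. Furthermore
\[
X'=is\,u,\qquad[\xi,X]=i\langle\alpha,\xi\rangle u .
\]
So for $s\ne0$ the space $E(\alpha,s)$ is tangent to $\tilde N$, and by \eqref{eq:shape} $\tilde A_\xi$ acts on it as $-\langle\alpha,\xi\rangle/s$. The space $E(\alpha,0)$ consists of constant paths in $(\fm\cap\fp_w)^\C$, so it is normal.

It remains to see that no eigenvalue is missing. As $s$ runs through a coset of $\pi\Z$, the functions $e^{ist}$ form an orthogonal basis of $L^2([-1,1],\C)$. Hence $L^2([-1,1],\fn)$ is the Hilbert sum of the spaces $e^{ist}\fg(\alpha,s)$. The map $F(t)\mapsto F(t)-\tau_wF(-t)$ is unitary from $L^2([-1,1],\fn)$ onto $L^2([0,1],\fn\oplus\tau_w\fn)$ and carries these spaces to the $E(\alpha,s)$. Consequently a tangent vector $X'$ orthogonal to all the $E(\alpha,s)$ has values in $\fg(0)$. We may then replace $X$ by its $\fg(0)$-component, which is again admissible, and \eqref{eq:shape} gives $\tilde A_\xi(X')=0$.
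\end{proof}

%%%%%%%
\section{The austere property}\label{sec:austere}

The following theorem contains Theorem I.

\begin{thm}\label{thm:austere}
Condition \textup{(A)} holds if and only if
\begin{equation}\label{eq:even}
m(\beta,s)=m(\beta,-s)\qquad\text{for all }\beta\in\Delta^+\text{ and }s\in\R .
\end{equation}
In that case \textup{(B)} holds.
\end{thm}

We first separate the roots into lines. Call $\alpha\in\Delta^+$ \emph{indivisible} if $\alpha/2\notin\Delta$. By Lemma \ref{lem:sl2} (i), a line containing a root contains exactly one indivisible $\alpha\in\Delta^+$, and the only other positive root it can contain is $2\alpha$. For such an $\alpha$ define
\[
n_1(s)=m(\alpha,s),\qquad n_2(s)=m(2\alpha,2s).
\]
The function $n_c$ has period $\pi/c$. For $c=1,2$ let $C_c$ be the finite multiset in which $c\cot(cs)$ occurs $n_c(s)$ times, for $0<s<\pi/c$. Call a multiset \emph{symmetric} if it is invariant under $x\mapsto-x$, multiplicities included.

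\begin{lem}\label{lem:criterion}
Condition \textup{(A)} holds if and only if the multiset union $C_1\sqcup C_2$ is symmetric for every indivisible $\alpha$. Condition \textup{(B)} holds if and only if $n_1+n_2$ is an even function for every indivisible $\alpha$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:curv}, for either orbit the nonzero principal curvatures in a direction $\xi\in\ft$ are the nonzero numbers $\langle v,\xi\rangle$, where $v$ runs through a countable multiset $\Lambda$ of nonzero vectors in $\ft$. If $\Lambda$ is symmetric, the orbit is austere by Lemma \ref{lem:section}. Conversely, a vector $\xi$ outside countably many hyperplanes separates the points of $\Lambda\cup(-\Lambda)\cup\{0\}$. So if the orbit is austere, $\Lambda$ is symmetric.

Symmetry can be checked on each line $\R\alpha$. For $N$, the vectors of $\Lambda$ on this line are the $-x\alpha$ with $0\neq x\in C_1\sqcup C_2$. For $\tilde N$, they are the vectors $-\alpha/s=-2\alpha/(2s)$, $s\ne0$, with multiplicity $n_1(s)+n_2(s)$.
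\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:austere}}]
Condition \eqref{eq:even} says that $n_1$ and $n_2$ are even for every indivisible $\alpha$. By Lemma \ref{lem:criterion} it implies both (A) and (B).

Now assume (A) and fix an indivisible $\alpha$, so that $C_1\sqcup C_2$ is symmetric. Let
\[
T=\{s\in\R\mid n_1(s)+n_2(s)>0\}.
\]
This set is $\pi$-periodic, and finite modulo $\pi$. Lemma \ref{lem:sl2} (ii), applied to $(\alpha,r)$ or to $(2\alpha,2r)$, gives
\begin{equation}\label{eq:reflect}
n_c(2r-s)=n_c(s)\qquad(r\in T,\ s\in\R,\ c=1,2).
\end{equation}
If $0\in T$, this says that $n_1$ and $n_2$ are even. So assume $0\notin T$. Then $C_c$ has exactly $\dim\fg(c\alpha)$ elements.

\smallskip\noindent
\emph{Step 1: $T$ contains two points $r$ and $-r$.} Otherwise $C_1$ and $-C_1$ are disjoint. The symmetry of $C_1\sqcup C_2$ then makes $-C_1$ a submultiset of $C_2$, which contradicts Lemma \ref{lem:sl2} (iii).

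\smallskip\noindent
\emph{Step 2: $T$ is the set of odd multiples of some $\delta\in(0,\pi/2]$, and $n_1$ has period $4\delta$.} Take two adjacent points of $T$ and call their distance $2\delta$. Then $2\delta\le\pi$. By \eqref{eq:reflect}, the reflections in these points preserve $T$ and $n_1$. Hence $T$ is a coset of $2\delta\Z$, and $n_1$ has period $4\delta$. This coset contains $r$ and $-r$ but not $0$, so it is $\delta+2\delta\Z$.

\smallskip\noindent
\emph{Step 3: $n_1(\delta)=n_1(-\delta)$.} Since $n_2$ has period $\pi/2$, every element of $C_2$ has the form $2\cot2s$ with $s\in T$ and $|s|\le\pi/4$. By Step 2 we have $|s|\ge\delta$, so
\[
|2\cot2s|=\cot|s|-\tan|s|<\cot\delta .
\]
Thus $\pm\cot\delta$ do not occur in $C_2$. Their multiplicities in $C_1\sqcup C_2$ are therefore $n_1(\pm\delta)$, and these agree by symmetry.

\smallskip
By Steps 2 and 3, $n_1$ is constant on $T=-T$. It vanishes elsewhere, so it is even. Hence $C_1$ is symmetric. Removing it from $C_1\sqcup C_2$ shows that $C_2$ is symmetric, so $n_2$ is even too. This proves \eqref{eq:even}.
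\end{proof}

\begin{rem}
For an automorphism $\rho$ of $G$, let $G$ act on itself by $b\cdot x=bx\rho(b)^{-1}$, with a metric invariant under $\rho$. Morimoto \cite[Theorem I]{Mor22} identifies this action and its path group action with a Hermann action on $(G\times G)/\operatorname{diag}G$ and its path group action. So Theorem \ref{thm:austere} shows that austere orbits of this action have austere lifts as well. This removes the hypotheses $\rho^2=\mathrm{id}$ and $G$ simple from parts (iii) and (iv) of \cite[Theorem II]{Mor22}.
\end{rem}

%%%%%%%
\section{The converse}\label{sec:converse}

\begin{proof}[Proof of Theorem \textup{II}]
By Theorem \ref{thm:austere} we only have to deduce \eqref{eq:even} from (B). Fix an indivisible $\alpha$. By Lemma \ref{lem:criterion} the function $n=n_1+n_2$ is even, so it suffices to show that $n_1$ is even. If $2\alpha\notin\Delta$, then $n_1=n$.

Suppose that $2\alpha\in\Delta$. On $\fg(\alpha)$ the map $\theta$ is a scalar multiple of $\sigma\tau$, by \eqref{eq:theta}. So the hypothesis says that $n_1(s)$ and $n_1(s+\pi/2)$ are never both positive. Since $n_2$ has period $\pi/2$, it follows that
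\[
n_1(s)=\max\{n(s)-n(s+\pi/2),\,0\}.
\]
The right side is even, because $n$ is even and has period $\pi$.

Finally, the hypothesis is vacuous if $\Delta$ is reduced. If $\sigma\tau$ has odd order $l$, it holds because $\epsilon$ and $-\epsilon$ cannot both be $l$-th roots of unity.
\end{proof}

\begin{rem}
Morimoto's counterexample \cite[Section 9]{Mor21} shows that the hypothesis cannot be dropped. In its smallest instance, $SO(3)$ acts on $\C P^2$ and $\Delta^+=\{\alpha,2\alpha\}$. The eigenvalues of $\sigma\tau$ are $1,-1$ on $\fg(\alpha)$ and $-1$ on $\fg(2\alpha)$, each with multiplicity one. If $\langle\alpha,w\rangle=\pi/8$, then $n_1$ and $n_2$ are the indicator functions of $\frac\pi8+\frac\pi2\Z$ and $-\frac\pi8+\frac\pi2\Z$. Their sum is even while $n_1$ is not, so (B) holds and (A) fails. For further discussion of the converse, see \cite{MorC}.
\end{rem}

\begin{thebibliography}{99}

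\bibitem{GT07} O. Goertsches and G. Thorbergsson, \emph{On the geometry of the orbits of Hermann actions}, Geom. Dedicata \textbf{129} (2007), 101--118.

\bibitem{HL82} R. Harvey and H. B. Lawson, Jr., \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

\bibitem{HPTT95} E. Heintze, R. Palais, C.-L. Terng and G. Thorbergsson, \emph{Hyperpolar actions on symmetric spaces}, in: Geometry, Topology, \& Physics, International Press, 1995, 214--245.

\bibitem{Her62} R. Hermann, \emph{Totally geodesic orbits of groups of isometries}, Indag. Math. \textbf{24} (1962), 291--298.

\bibitem{Ika11} O. Ikawa, \emph{The geometry of symmetric triad and orbit spaces of Hermann actions}, J. Math. Soc. Japan \textbf{63} (2011), 79--136.

\bibitem{Koi02} N. Koike, \emph{On proper Fredholm submanifolds in a Hilbert space arising from submanifolds in a symmetric space}, Japan. J. Math. \textbf{28} (2002), 61--80.

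\bibitem{Mat97} T. Matsuki, \emph{Double coset decompositions of reductive Lie groups arising from two involutions}, J. Algebra \textbf{197} (1997), 49--91.

\bibitem{Mat02} T. Matsuki, \emph{Classification of two involutions on compact semisimple Lie groups and root systems}, J. Lie Theory \textbf{12} (2002), 41--68.

\bibitem{Mor20} M. Morimoto, \emph{Austere and arid properties for PF submanifolds in Hilbert spaces}, Differential Geom. Appl. \textbf{69} (2020), 101613.

\bibitem{Mor21} M. Morimoto, \emph{Curvatures and austere property of orbits of path group actions induced by Hermann actions}, arXiv:2105.12533.

\bibitem{MorC} M. Morimoto, \emph{On the converse problem for austere orbits of path group actions induced by Hermann actions}, Proceedings of the 23rd International Differential Geometry Workshop on Submanifolds in Homogeneous Spaces \& Related Topics, 2021.

\bibitem{Mor22} M. Morimoto, \emph{Path group actions induced by sigma-actions and affine Kac-Moody symmetric spaces of group type}, arXiv:2201.01662.

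\bibitem{Ohno21} S. Ohno, \emph{Geometric properties of orbits of Hermann actions}, arXiv:2101.00765.

\bibitem{PT90} U. Pinkall and G. Thorbergsson, \emph{Examples of infinite dimensional isoparametric submanifolds}, Math. Z. \textbf{205} (1990), 279--286.

\bibitem{Ter89} C.-L. Terng, \emph{Proper Fredholm submanifolds of Hilbert space}, J. Differential Geom. \textbf{29} (1989), 9--47.

\bibitem{Ter95} C.-L. Terng, \emph{Polar actions on Hilbert space}, J. Geom. Anal. \textbf{5} (1995), 129--150.

\bibitem{TT95} C.-L. Terng and G. Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. \textbf{42} (1995), 665--718.

\end{thebibliography}

\end{document}
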